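\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Phase Transitions of the Quantum Contact Process\\ on Bethe Lattices and Other Non-Amenable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the quantum contact process, each spin decays at rate one and flips coherently, with amplitude $\Omega$ times the number of its excited neighbours. We prove that this dynamics has an active phase, and we determine the order of the transition, on the Bethe lattice of large degree $D$ and on more general graphs of small spectral radius. An active stationary state exists for all $\Omega\geq(\sqrt2+o(1))/D$. The transition is of first order: the density jumps from $0$ to $\frac14+o(1)$. On the Bethe lattice, finite seeds have a different threshold, $\Omega=(\sqrt3/2+o(1))/\sqrt D$. Between the two values the infinite system can stay active although every finite seed dies out. This cannot happen in the classical contact process.
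\end{abstract}

\section{Introduction and main results}

This paper is about an infinite lattice of two-level atoms which decay spontaneously and are driven at a Rabi frequency proportional to the number of their excited neighbours. The state without excitations is stationary. The basic question is whether a strong drive can keep the lattice active forever. The model, called the {\em quantum contact process}, was introduced in \cite{MBDL} as a coherent version of the contact process of Harris \cite{H}. It is a standard test case for absorbing state transitions in open quantum systems.

Mean-field and field-theoretic calculations predict an active phase, reached through a first order transition \cite{MBDL,BEMLD}. In one dimension, tensor network simulations point to a continuous transition \cite{CGWL}, while refined mean-field computations point to a discontinuous one \cite{SGLJ}. Bootstrap methods are applied to the model in \cite{CNTX}. None of these works proves that an active phase exists. Mean-field equations are known to be exact for open systems with all-to-all interaction, in the limit of many particles at fixed time \cite{AM,CL}, but such results do not control the limit $t\to\infty$ on a given lattice. The classical theory \cite{L} rests on monotone couplings and duality, and neither is available for coherent branching. Nor can one reduce the model to a classical process by strong dephasing \cite{LG}. Decay is the only noise, so coherences and populations relax at comparable rates.

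We prove here that the active phase exists and that the transition is of first order, for lattices of small spectral radius. They include all Bethe lattices of large degree. The lattice is {\em fixed}, the interaction is between nearest neighbours, no noise is added, and the results hold for {\em all} times and for arbitrarily strong drive. The lattices $\mathbb Z^d$ are not covered, and for them the problem remains open.

\medskip

Let $G$ be an infinite connected graph in which every vertex has $D$ neighbours. Each vertex $x$ carries a space $\mathbb C^2$ and the operators
$$
a_x=|0\rangle\langle1|,\quad n_x=a_x^*a_x,\quad X_x=a_x+a_x^*,\quad Y_x=\ii(a_x-a_x^*),\quad Z_x=2n_x-1 .
$$
We call an excitation a particle. The Heisenberg dynamics is generated by
\begin{equation}
\cL O=\ii[H,O]+\sum_x\cD_xO,\qquad H=\Omega\sum_xX_x\sum_{y\sim x}n_y,
\label{gen}
\end{equation}
where $\Omega>0$ and $\cD_xO=a_x^*Oa_x-\frac12\{n_x,O\}$. This defines a semigroup $T_t$ on the quasi-local algebra (Appendix \ref{appA}). A state $\omega$ evolves into $\omega_t=\omega\circ T_t$. The {\em vacuum}, in which all $n_x$ vanish, is stationary. Let $M$ be the averaging operator $(M\phi)(x)=D^{-1}\sum_{y\sim x}\phi(y)$ and set
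$$
b=D\Omega,\qquad \lambda=\|M\|_{\ell^2(G)\to\ell^2(G)} .
$$
The number $\lambda\leq1$ is the {\em spectral radius} of $G$.

\medskip

{\bf Assumption A1.} (Homogeneity) The group ${\rm Aut}(G)$ acts transitively on the vertices. We fix a vertex $o$.

\medskip

{\bf Assumption A2.} (Finite approximation) There are finite $D$-regular graphs $G_k$ with the following property. For every $R$, the fraction of vertices of $G_k$ whose rooted $R$-ball is isomorphic to that of $o$ in $G$ tends to one as $k\to\infty$.

\medskip

The Bethe lattice (the $D$-regular tree) satisfies both assumptions, with $G_k$ any regular graphs of diverging girth. It has $\lambda=2\sqrt{D-1}/D$ \cite{K}. The assumptions also hold for Cayley graphs of residually finite groups. Further examples with small $\lambda$ are the regular tessellations of the hyperbolic plane with large $D$, and the product of $\mathbb Z^d$ with a tree of degree much larger than $d$.

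Let $\cP$ be the set of product states having the same density matrix at every vertex. For $\omega\in\cP$ write $\rho(t)=\omega_t(n_o)$. The {\em order parameter} is the largest mean density that such a state can sustain,
$$
\rho_*(b)=\sup_{\omega\in\cP}\ \limsup_{t\to\infty}\frac1t\int_0^t\rho(t')\,\dd t' .
$$
We compare it with
$$
\rho_+(b)=\tfrac14\Big(1+\sqrt{(1-2/b^2)_+}\Big),\qquad x_+=\max\{x,0\}.
$$

\begin{thm}[Active phase and first order transition]
\label{thm1}
For every $0<\epsilon<1/4$ there is a $\lambda_0>0$, depending only on $\epsilon$, such that the following holds if $G$ satisfies A1, A2 and $\lambda\leq\lambda_0$.

{\bf (a)} If $b\leq\sqrt2-\epsilon$, then $\rho(t)=O(\e^{-t/2})$ for every $\omega\in\cP$.

{\bf (b)} If $b\geq\sqrt2+\epsilon$, then there is an $\omega\in\cP$ with $|\rho(t)-\rho_+(b)|\leq\epsilon$ for all $t\geq0$. There is also an ${\rm Aut}(G)$-invariant stationary state whose density is within $\epsilon$ of $\rho_+(b)$.

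{\bf (c)} For every $b>0$, either $\rho_*(b)=0$ or $|\rho_*(b)-\rho_+(b)|\leq\epsilon$.
\end{thm}

{\bf Discussion.\ } 1. On a fixed graph, the order parameter vanishes for small $b$, is positive for large $b$, and takes no value in $(0,\frac14-\epsilon)$. It is therefore discontinuous. For $b<1$, the elementary bound (\ref{first}) below shows that {\em all} states relax to the vacuum. So the infimum of the $b$ admitting a second stationary state lies in $[1,\sqrt2+\epsilon]$.

2. Correlations in $\omega_t$ are controlled by $\lambda$, uniformly in time. This is a quantum version of a known bound for factors of i.i.d.\ processes \cite{LN,BSV}. It yields the mean-field equations with an error of order $b\lambda$. For the classical threshold contact process, a discontinuous transition on trees of large degree is proven in \cite{FS}.

3. Part (b) has no upper bound on $b$. When $b\lambda$ is large, the error in the mean-field equations exceeds the dissipation. We then use the entropy of the full state, which the Hamiltonian does not change.

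\medskip

{\bf Finite seeds.\ } Let $N=\sum_xn_x$. A {\em seed} is a pure product state $\omega$ in which a finite, non-empty set of vertices is occupied and all others are empty. The probability that no particle is left at time $t$ is
$$
p_0(t)=\inf_{F\ {\rm finite}}\omega_t(\Pi_F),\qquad \Pi_F=\prod_{x\in F}(1-n_x).
$$
The seed {\em survives} if $\sup_{t\geq0}p_0(t)<1$.

\begin{thm}[Survival threshold]
\label{thm2}
For every $\epsilon>0$ there is a $D_0$ such that the following holds on the Bethe lattice of degree $D\geq D_0$.

{\bf (a)} If $\sqrt D\,\Omega\leq\frac{\sqrt3}2-\epsilon$, then $\omega_t(N)\leq20\,\e^{-\epsilon t/2}\,\omega(N)$ for all states $\omega$ and all $t\geq0$. In particular, every seed dies out.

{\bf (b)} If $\sqrt D\,\Omega\geq\frac{\sqrt3}2+\epsilon$, then every seed survives.
\end{thm}

{\bf Discussion.\ } 1. By self-duality, the classical contact process has a non-trivial stationary measure if and only if seeds survive \cite{L}. For the quantum process, the two thresholds differ by a factor of order $\sqrt D$.

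2. The constant $\sqrt3/2$ has a simple interpretation. The coherence between a particle and a pair of adjacent particles decays at rate $3/2$. If $H$ is treated as a perturbation of the dissipative part, then second order perturbation theory gives a branching rate $2\Omega^2/(3/2)$ per edge. (See \cite{LG}, and \cite{MS} for a rigorous derivation of rates of this form for an $N$-level system.) A particle then has $\frac43D\Omega^2$ offspring on average. This argument is only heuristic, since at the threshold the total amplitude $\sqrt D\,\Omega$ is comparable to the decay rate. Our proof uses $N$ plus a truncated version of its first order correction as a Lyapunov operator. The errors are controlled by a positive commutator estimate in the spirit of \cite{Mo}, valid for any number of particles.

3. On $\mathbb Z^d$ we have $\lambda=1$. Moreover, one-particle states with wave function $(-1)^{x_1+\cdots+x_d}\phi(x)$, with $\phi$ slowly varying, are almost annihilated by $H$ (see \cite{PJW} for the role of such dark states). Both of our basic estimates therefore fail there.

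\section{Fluctuations, commutators and dynamics}

For single-site operators $O_y$ we write $\hat O_x=D^{-1}\sum_{y\sim x}O_y$. We have $\cD_xn_x=-n_x$ and $\cD_xa_x=-\frac12a_x$, and on one site $\ii[X,n]=Y$, $\ii[X,Y]=-2Z$, $\ii[n,Y]=X$. Hence
\begin{equation}
\cL n_x=b\,\hat n_xY_x-n_x,\qquad \cL Y_x=2b\,\hat n_x(1-2n_x)+b\,\hat X_xX_x-\tfrac12Y_x .
\label{eom}
\end{equation}
In particular $\cL n_x\leq b\,\hat n_x-n_x$, so every state satisfies
\begin{equation}
\omega_t(n_x)\leq\e^{-t}\sum_y\e^{btM}(x,y)\,\omega(n_y).
\label{first}
\end{equation}
The same bound holds for the dynamics on any finite subgraph. Assumptions A1 and A2 are in force in Sections \ref{secfl}--\ref{secpf1}.

\subsection{Fluctuations of homogeneous states}
\label{secfl}

Assumption A2 implies the {\em mass transport principle} \cite{BS,AL}. It says that
\begin{equation}
\sum_yF(o,y)=\sum_yF(y,o)
\label{mtp}
\end{equation}
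for every non-negative function $F$ of two vertices which is invariant under ${\rm Aut}(G)$. By linearity, (\ref{mtp}) also holds for real invariant $F$ of finite range.

\begin{prop}[Bound on fluctuations]
\label{propfl}
Let $\omega\in\cP$ and $t\geq0$. Let $O$ be a $2\times2$ matrix and set $v_x=O_x-\omega_t(O_o)$. Then
$$
\omega_t(\hat v_o^*\hat v_o)\leq\lambda^2\,\omega_t(v_o^*v_o).
$$
\end{prop}

\noindent{\bf Proof.\ } The kernel $\Gamma(x,y)=\omega_t(v_x^*v_y)$ is invariant and positive semi-definite. Its rows are summable (Appendix \ref{appA}), so it defines a bounded operator $\Gamma\geq0$ on $\ell^2(G)$. If a bounded operator $E$ commutes with ${\rm Aut}(G)$, then (\ref{mtp}) with $F=|E(x,y)|^2$ gives $\|E\delta_o\|=\|E^*\delta_o\|$. Taking $E=\Gamma^{1/2}M$, we obtain
$$
\omega_t(\hat v_o^*\hat v_o)=\|\Gamma^{1/2}M\delta_o\|^2=\|M\Gamma^{1/2}\delta_o\|^2\leq\lambda^2\,\Gamma(o,o).
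$$
\qed

\medskip

For $\omega\in\cP$ set $\mu(t)=\omega_t(X_o)$ and $\nu(t)=\omega_t(Y_o)$. Note that $\mu^2+\nu^2=4|\omega_t(a_o)|^2\leq4\rho$.

\begin{prop}[Equations of motion]
\label{propode}
For all $t\geq0$,
\begin{eqnarray}
\rho'&=&(b\nu-1)\rho+be_1,\qquad\qquad\qquad\qquad |e_1|\leq2\lambda\rho,\label{ode1}\\
\nu'&=&2b\rho(1-2\rho)+b\mu^2-\tfrac12\nu+be_2,\qquad |e_2|\leq2\lambda,\label{ode2}\\
|\mu|^3&\leq&2\lambda+4\e^{-3t/2}.\label{ode3}
\end{eqnarray}
If $\mu(0)=0$, then $\mu(t)=0$ for all $t$.
\end{prop}

\noindent{\bf Proof.\ } By (\ref{eom}), the two equations hold with
\begin{eqnarray*}
e_1&=&\omega_t\big((\hat n_o-\rho)Y_o\big)=-2\,{\rm Im}\,\omega_t\big((\hat n_o-\rho)a_o\big),\\
e_2&=&2\,\omega_t\big((\hat n_o-\rho)(1-2n_o)\big)+\omega_t\big((\hat X_o-\mu)X_o\big).
\end{eqnarray*}
By Proposition \ref{propfl}, the variances of $\hat n_o$ and $\hat X_o$ are at most $\lambda^2\rho(1-\rho)$ and $\lambda^2$. The bounds on $e_1$ and $e_2$ follow from the Cauchy-Schwarz inequality and $\omega_t(a_o^*a_o)=\rho$.

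Let $h_x=X_x\hat n_x$, so that $H=b\sum_xh_x$. Then $\cL h_o=b\sum_y\ii[h_y,h_o]-\frac32h_o$. The function $\omega_t(\ii[h_y,h_x])$ is invariant and antisymmetric, so by (\ref{mtp}) the sum has expectation zero. Thus $|\omega_t(h_o)|\leq\e^{-3t/2}$. Since $|\omega_t(h_o)-\rho\mu|\leq\lambda/2$ and $|\mu|^3\leq4\rho|\mu|$, we get (\ref{ode3}).

Finally, let $\Theta$ be the antilinear $*$-automorphism with $\Theta a_x=-a_x$. It fixes $n_x$ and $Y_x$, and it reverses the sign of $X_x$ and $H$. Hence it commutes with the dynamics, on any graph. If $\mu(0)=0$, then $\omega(\Theta O)=\overline{\omega(O)}$. The same relation then holds for $\omega_t$, and so $\omega_t(X_x)=0$. \qed

\begin{prop}[Time averages]
\label{propav}
Let $\omega\in\cP$ and let $\bar\rho$ be a limit point of $t^{-1}\int_0^t\rho$ as $t\to\infty$.

{\bf (a)} We have $\bar\rho\leq\frac12+\frac1{4b}+2\lambda^{2/3}$.

{\bf (b)} If $b\lambda\leq1/8$, then either $\rho(t)=O(\e^{-t/2})$, or
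\begin{equation}
(\bar\rho-\tfrac14)^2\leq\tfrac1{16}(1-2/b^2)+2\lambda^{2/3}.
\label{gap}
\end{equation}
\end{prop}

\noindent{\bf Proof.\ } We denote by $\langle\cdot\rangle$ the limit of time averages along a sequence for which $\langle\rho\rangle=\bar\rho$ and all the averages below converge. Since $\nu$ is bounded, $\langle\nu'\rangle=0$. So (\ref{ode2}) and (\ref{ode3}) give
\begin{equation}
\Big|\langle\rho(1-2\rho)\rangle-\frac{\langle\nu\rangle}{4b}\Big|\leq\tfrac12(2\lambda)^{2/3}+\lambda\leq2\lambda^{2/3}.
\label{av}
\end{equation}
By Jensen's inequality, $\bar\rho(2\bar\rho-1)\leq\frac1{4b}+2\lambda^{2/3}$. This implies (a).

Suppose that $b\lambda\leq1/8$. By (\ref{ode1}), $\rho'\leq(2b\sqrt\rho-\frac34)\rho$. Hence, once $\rho\leq(8b)^{-2}$, we have $\rho'\leq-\rho/2$ at all later times. Otherwise $\rho(t)>(8b)^{-2}$ for all $t$. In that case $b\geq1$, by (\ref{first}), and $\log\rho$ is bounded. Averaging $(\log\rho)'$ gives $|\langle\nu\rangle-1/b|\leq2\lambda$. Then (\ref{av}) yields $\langle\rho(1-2\rho)\rangle\geq\frac1{4b^2}-3\lambda^{2/3}$. The identity $\rho(1-2\rho)=\frac18-2(\rho-\frac14)^2$ and Jensen's inequality now give (\ref{gap}). \qed

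\subsection{Entropy at strong drive}

\begin{prop}
\label{propent}
There are absolute constants $\delta_0,C>0$ such that the following holds if $\delta:=\lambda+1/b\leq\delta_0$. If $\omega$ is the trace state, then $|\rho(t)-\frac12|\leq C\sqrt\delta$ for all $t\geq0$.
\end{prop}

We use the logarithmic Sobolev inequality for qubits \cite{KT} (see also \cite{MO,Ki}). Let $\tau$ be the normalized trace on finitely many qubits, and let $E_x$ be the normalized partial trace over the qubit $x$. If $\phi\geq0$ and $\tau(\phi^2)=1$, then
\begin{equation}
\tau(\phi^2\log\phi^2)\leq2\sum_x\tau\big((\phi-E_x\phi)^2\big).
\label{lsi}
\end{equation}

\noindent{\bf Proof of Proposition \ref{propent}.\ } Consider the dynamics (\ref{gen}) on the graph $G_k$ of Assumption A2, started in the trace state. Let $m$ be the number of vertices of $G_k$. The density matrix $\sigma=\sigma(t)$ is strictly positive, since it dominates the invertible no-jump term of its Dyson series. By the symmetry $\Theta$, its one-site marginals are $\sigma_x=\frac12(1+\nu_xY+\zeta_xZ)$. Set $r_x=(\nu_x^2+\zeta_x^2)^{1/2}$ and
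$$
s_k(t)=m^{-1}\,\Tr\,\sigma\log(2^m\sigma).
$$
The Hamiltonian does not change the entropy. Hence, with $\cD_x^*$ the adjoint of $\cD_x$,
$$
s_k'=m^{-1}\sum_x\Delta_x,\qquad \Delta_x=\Tr\big((\cD_x^*\sigma)\log\sigma\big).
$$
We bound $\Delta_x$ in two ways.

{\em Step 1.} Let $w_i$ be the eigenvalues of $\sigma$, and let $a_{ji}$ be the matrix elements of $a_x$ in an eigenbasis. From $\log z\leq2(\sqrt z-1)$ we get $w_i\log(w_j/w_i)\leq w_j-w_i-(\sqrt{w_j}-\sqrt{w_i})^2$. Therefore
\begin{equation}
\Delta_x=\sum_{i,j}|a_{ji}|^2\,w_i\log\frac{w_j}{w_i}\leq-\zeta_x-{\cal E}_x,\qquad {\cal E}_x=\Tr\,\big|[a_x,\sqrt\sigma]\big|^2 .
\label{d1}
\end{equation}
Write $\phi=(2^m\sigma)^{1/2}=\phi_0+\phi_1X_x+\phi_2Y_x+\phi_3Z_x$, with self-adjoint $\phi_i$ acting on the other sites. Then
$$
{\cal E}_x=\tau(\phi_1^2+\phi_2^2+2\phi_3^2)\geq\tau\big((\phi-E_x\phi)^2\big).
$$
So (\ref{lsi}) gives $m^{-1}\sum_x{\cal E}_x\geq s_k/2$.

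{\em Step 2.} The channel generated by $\cD_x^*$ does not change the state of the other sites, and it does not increase their mutual information with $x$. Hence $\Delta_x$ is at most its value for the single qubit $\sigma_x$,
$$
\Delta_x\leq-\frac{{\rm artanh}\,r_x}{r_x}\,\big(\tfrac12\nu_x^2+\zeta_x^2+\zeta_x\big).
$$
For $r\leq\frac12$ we have $1\leq r^{-1}{\rm artanh}\,r\leq1+\frac12r^2$. With $r=(\nu^2+\zeta^2)^{1/2}$, define $J(\nu,\zeta)=\frac12\nu^2+\zeta^2-\frac12r^3$ if $r\leq\frac12$, and $J=0$ otherwise. Using (\ref{d1}) when $r_x>\frac12$, we obtain in all cases
\begin{equation}
\Delta_x\leq-\zeta_x-J(\nu_x,\zeta_x).
\label{d2}
\end{equation}

{\em Step 3.} Adding $\frac15$ of (\ref{d1}) to $\frac45$ of (\ref{d2}) gives
$$
s_k'\leq-\tfrac1{10}s_k-m^{-1}\sum_x\big(\zeta_x+\tfrac45J(\nu_x,\zeta_x)\big).
$$
We have $s_k(0)=0$. Subadditivity of the entropy and Pinsker's inequality give $s_k\geq m^{-1}\sum_x\frac12r_x^2$.

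On $G$, put $\zeta=2\rho-1$ and $r=(\nu^2+\zeta^2)^{1/2}$. Suppose that $r\leq\frac17$ on $[0,t]$. We integrate the differential inequality and let $k\to\infty$. By A2 and Proposition \ref{proploc}, outside a vanishing fraction of the vertices, $(\nu_x,\zeta_x)$ converges to $(\nu,\zeta)$ uniformly on $[0,t]$. Since $J$ is bounded, and continuous for $r<\frac12$, we get
\begin{equation}
\tfrac12r(t)^2\leq\int_0^t\e^{-(t-t')/10}\big(-\zeta-\tfrac45J(\nu,\zeta)\big)(t')\,\dd t' .
\label{closed}
\end{equation}

{\em Step 4.} Since $\mu=0$, Proposition \ref{propode} gives
$$
\nu'/b=-(1+\zeta)\zeta+O(\delta),\qquad \zeta'/b=(1+\zeta)\nu+O(\delta),
$$
with absolute constants. Hence $(\nu\zeta)'/b=(1+\zeta)(\nu^2-\zeta^2)+O(\delta)$. Let $\Psi=\nu-\frac3{10}\nu\zeta$. For $r\leq\frac17$,
\begin{eqnarray*}
-\zeta-\tfrac45J&=&\nu'/b-\tfrac1{10}r^2+\tfrac3{10}(\zeta^2-\nu^2)+\tfrac25r^3+O(\delta)\\
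&\leq&\Psi'/b-\tfrac1{10}r^2+\tfrac7{10}r^3+O(\delta)\ \leq\ \Psi'/b+O(\delta).
\end{eqnarray*}
We insert this in (\ref{closed}) and integrate by parts, using $|\Psi|\leq2$. The result is $r(t)^2\leq C\delta$, as long as $r\leq\frac17$ on $[0,t]$. Choose $\delta_0$ with $C\delta_0<\frac1{49}$. Since $r$ is continuous and $r(0)=0$, it never reaches $\frac17$, and the bound holds for all $t$. \qed

\subsection{Proof of Theorem \ref{thm1}}
\label{secpf1}

All smallness conditions on $\lambda$ below depend on $\epsilon$ only.

{\bf (A) Large $b$.} We have $\rho_+(b)\to\frac12$ as $b\to\infty$. By Propositions \ref{propav}(a) and \ref{propent}, there is a $B=B(\epsilon)\geq2$ such that, for $b\geq B$ and $\lambda$ small, $\rho_*(b)\leq\rho_+(b)+\epsilon$ and the trace state satisfies $|\rho(t)-\rho_+(b)|\leq\epsilon$ for all $t$. This proves (c) and the first claim of (b) for $b\geq B$.

{\bf (B) Decay and the gap.} Let $b\leq B$ and $\lambda\leq1/(8B)$. If $b\leq\sqrt2-\epsilon$ and $\lambda$ is small, then the right side of (\ref{gap}) is negative. This proves (a). In general, for $\lambda$ small, (\ref{gap}) shows that every state in $\cP$ whose density does not decay satisfies
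$$
\tfrac12-\rho_+(b)-\tfrac\epsilon2\leq\bar\rho\leq\rho_+(b)+\tfrac\epsilon2 .
$$
Fix $0<\epsilon_1\leq\epsilon$ with $\rho_+(\sqrt2+\epsilon_1)\leq\frac14+\frac\epsilon4$. We obtain (c) for $b\leq\sqrt2+\epsilon_1$, and the upper bound in (c) for all $b\leq B$.

{\bf (C) The active branch.} Let $\sqrt2+\epsilon_1\leq b\leq B$. Then $4\rho_+(1-2\rho_+)=b^{-2}$. Since $b^{-2}\leq4\rho_+(1-\rho_+)$, there is an $\omega\in\cP$ with $\rho(0)=\rho_+$, $\nu(0)=1/b$ and $\mu(0)=0$. By Proposition \ref{propode}, the vector $z=(\rho-\rho_+,\nu-1/b)$ solves
$$
z'=L_bz+O(|z|^2+\lambda),\qquad L_b=\begin{pmatrix}0&b\rho_+\\ 2b(1-4\rho_+)&-\frac12\end{pmatrix},
$$
with constants depending on $B$. The matrix $L_b$ has negative trace and positive determinant. Hence $L_b^TQ_b+Q_bL_b=-1$ has a unique solution $Q_b>0$, which is continuous in $b$. Uniformly on our compact range of $b$,
$$
(z\cdot Q_bz)'\leq-|z|^2+C|z|^3+C\lambda|z| .
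$$
For $\kappa>0$ small, and then $\lambda$ small, the right side is negative on the ellipse $z\cdot Q_bz=\kappa$, and this ellipse lies in $\{|z|\leq\epsilon\}$. As $z(0)=0$, we get $|z(t)|\leq\epsilon$ for all $t$. This completes the proof of (c) and of the first claim of (b).

Any weak-$*$ limit point of $t^{-1}\int_0^t\omega_{t'}\,\dd t'$ is stationary and ${\rm Aut}(G)$-invariant. This gives the second claim of (b). \qed

\subsection{A positive commutator on the tree}

From now on $G$ is the Bethe lattice and $q=D-1$. Fix an end of the tree, so that every vertex has one parent and $q$ children. Let $\Lambda$ consist of the $\ell$-th ancestor of $o$ and its descendants in the next $2\ell$ generations. The set $\Lambda$ contains the ball of radius $\ell$ around $o$. We denote its last generation by $\partial$.

All operators now act on the spins in $\Lambda$. In particular, $H$ and $\cL_\Lambda$ are given by (\ref{gen}) on the subgraph $\Lambda$. The operators $N$ and $N_\partial$ count the particles in $\Lambda$ and in $\partial$. Let ${\rm ch}(u)$ be the set of children of $u$ in $\Lambda$ and let $q_u\in\{0,q\}$ be its size. Set
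$$
S_u=\sum_{x\in{\rm ch}(u)}a_x,\qquad c_u=\sum_{x\in{\rm ch}(u)}n_x .
$$
Then
\begin{equation}
[S_u,S_u^*]=q_u-2c_u,\qquad S_u^*S_u\leq q\,c_u,\qquad \sum_uc_u\leq N,
\label{alg}
\end{equation}
where the second relation is the Cauchy-Schwarz inequality. It shows that $S_u$ and $S_u^*$ have norm at most $\sqrt{q(j+1)}$ on the subspace $c_u=j$. The Hamiltonian is
$$
H/\Omega=V_0+V_0^*+U,\qquad V_0=\sum_un_uS_u^*,\qquad U=\sum_uc_uX_u .
$$
Vertices with many occupied children flip rapidly, and we remove them by a cutoff. Let $g(j)=(1-j/\sqrt q)_+$ and
$$
W_u=S_u^*g(c_u),\qquad V=\sum_un_uW_u,\qquad P=\frac{\ii}{\sqrt q}\,(V^*-V).
$$
For $j\geq0$ we have
\begin{equation}
|g(j+1)-g(j)|\leq q^{-1/2},\quad (1-g(j))^2\leq1-g(j)\leq jq^{-1/2},\quad \|W_u\|\leq\sqrt2\,q^{3/4}.
\label{g}
\end{equation}
We write $E=\cO(\alpha)$ if $|\langle\psi,E\psi\rangle|\leq C\alpha\langle\psi,N\psi\rangle$ for all $\psi$. In this section, $C$ denotes absolute constants.

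\begin{prop}[Commutator estimate]
\label{propcom}
Let $f=\sqrt q\,\Omega$. Then
\begin{eqnarray}
\cL_\Lambda N&=&fP-N+\cO(fq^{-1/4}),\label{c1}\\
\cL_\Lambda P&=&2f(N-N_\partial)-\tfrac32P+\cO\big((1+f)q^{-1/4}\big),\label{c2}\\
\pm P&\leq&\big(\sqrt2+Cq^{-1/4}\big)N.\label{c3}
\end{eqnarray}
\end{prop}

\noindent{\bf Proof.\ } {\em Step 1.} We say that a family $(E_u)$ has {\em size} $\alpha$ if it has the following three properties:
\begin{itemize}
\item[-] $E_u$ changes $c_u$ by a fixed amount $k\in\{-1,0,1,2\}$;
\item[-] $E_u$ and $E_u^*$ vanish on the subspace $n_u=c_u=0$;
\item[-] $E_u$ has norm at most $C\alpha(j+1)$ on the subspace $c_u=j$.
\end{itemize}
In this case $\sum_uE_u=\cO(\alpha)$. Indeed, let $\psi_j$ be the component of $\psi$ with $c_u=j$ and $n_u+c_u\geq1$. Then
$$
|\langle\psi,E_u\psi\rangle|\leq C\alpha\sum_j(j+1)\|\psi_{j+k}\|\,\|\psi_j\|\leq C'\alpha\,\langle\psi,(n_u+c_u)\psi\rangle,
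$$
and $\sum_u(n_u+c_u)\leq2N$. All sizes stated below follow from (\ref{alg}) and (\ref{g}).

{\em Step 2.} The family $n_uS_u^*(1-g(c_u))$ has size $q^{1/4}$, so
\begin{equation}
V_0-V=\cO(q^{1/4}).
\label{v0v}
\end{equation}
We have $\ii[H/\Omega,N]=\ii(V_0^*-V_0)+\sum_uc_uY_u$, and the last sum is $\cO(1)$. This proves (\ref{c1}).

Next, $W_u=\sum_{x\in{\rm ch}(u)}a_x^*\,g(c_u-n_x)$, and $\cD_y\phi(n_y)=n_y(\phi(0)-\phi(1))$ for any function $\phi$. Therefore
\begin{equation}
\sum_x\cD_xV+\tfrac32V=\sum_un_uS_u^*\,c_u\big(g(c_u-1)-g(c_u)\big)=\cO(q^{1/4}).
\label{dv}
\end{equation}
The family in the sum has size $q^{1/4}$ because it vanishes for $c_u\geq\sqrt q+1$.

{\em Step 3.} We show that
\begin{equation}
[H/\Omega,V]=q(N-N_\partial)+\cO(q^{3/4}).
\label{main}
\end{equation}
The terms of $V_0$, $U$ and $V$ with index $u$ are supported on $\{u\}\cup{\rm ch}(u)$. So two terms commute unless their indices are equal or adjacent. In what follows, $v$ is always a child of $u$.

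The commutator $[V_0^*,V]$ consists of the terms
\begin{eqnarray}
{}[n_uS_u,n_uW_u]&=&n_u(q_u-2c_u)g(c_u)+n_uS_u^*S_u\big(g(c_u)-g(c_u-1)\big),\quad\label{t1}\\
{}[n_uS_u,n_vW_v]&=&n_ua_vW_v,\label{t2}\\
{}[n_vS_v,n_uW_u]&=&n_ua_v^*\,g(c_u)S_v.\label{t3}
\end{eqnarray}
The right side of (\ref{t1}) is $q_un_u$ plus a family of size $q^{1/2}$, and $\sum_uq_un_u=q(N-N_\partial)$. The families (\ref{t2}) and (\ref{t3}), indexed by $v$, have size $q^{1/2}$.

In $[V_0,V]$, equal indices give $n_u(S_u^*)^2(g(c_u)-g(c_u+1))$, which has size $q^{1/2}$. Adjacent indices give
$$
[n_uS_u^*,n_vW_v]+[n_vS_v^*,n_uW_u]=n_ua_v^*S_v^*\big(g(c_u)-g(c_v)\big).
$$
By (\ref{g}), $(g(c_u)-g(c_v))^2\leq(c_u+c_v)q^{-1/2}$. The sum of $c_u+c_v$ over all edges is at most $(q+1)N$. Hence the expectation of the sum of these terms is bounded in modulus by
$$
\Big(\sum_v\|S_v\psi\|^2\Big)^{1/2}\Big(\sum_{(u,v)}\|(g(c_u)-g(c_v))\psi\|^2\Big)^{1/2}\leq\sqrt2\,q^{3/4}\langle\psi,N\psi\rangle .
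$$

Finally, $[U,V]$ consists of the terms
\begin{eqnarray*}
{}[c_uX_u,n_uW_u]&=&a_uc_uW_u-a_u^*W_uc_u,\\
{}[c_vX_v,n_uW_u]&=&n_uc_v[X_v,W_u],\\
{}[c_uX_u,n_vW_v]&=&0.
\end{eqnarray*}
The first family has size $q^{3/4}$. In the second, $c_v$ commutes with the other factors, whose product has norm at most $2\|W_u\|$. So the sum over $v$ is $\cO(q^{3/4})$. This proves (\ref{main}).

Since $\ii[H,P]=q^{-1/2}([H,V]+[H,V]^*)$, relations (\ref{dv}) and (\ref{main}) give (\ref{c2}).

{\em Step 4.} Formulas (\ref{t1})--(\ref{t3}) also hold with $g$ replaced by $1$, and the last two families still have size $q^{1/2}$. Hence $[V_0^*,V_0]\leq q'N$, with $q'=q+C\sqrt q$. Let $\beta_k$ be the norm of $V_0$ on the subspace $N=k$. From
$$
\|V_0\psi\|^2=\|V_0^*\psi\|^2+\langle\psi,[V_0^*,V_0]\psi\rangle
$$
we get $\beta_k^2\leq\beta_{k-1}^2+q'k$. Since $\beta_0=0$, it follows that $\beta_k^2\leq\frac12q'k(k+1)$. If $\psi^{(k)}$ is the $k$-particle component of $\psi$, then
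$$
2|\langle\psi,V_0\psi\rangle|\leq\sqrt{q'/2}\,\sum_k\Big(k\|\psi^{(k)}\|^2+(k+1)\|\psi^{(k+1)}\|^2\Big)=\sqrt{2q'}\,\langle\psi,N\psi\rangle .
$$
Together with (\ref{v0v}) this proves (\ref{c3}). \qed

\subsection{Proof of Theorem \ref{thm2}}

Let $A=N+\frac23fP$. In $\cL_\Lambda A$ the terms proportional to $P$ cancel, and Proposition \ref{propcom} gives
\begin{equation}
\cL_\Lambda A=\big(\tfrac43f^2-1\big)N-\tfrac43f^2N_\partial+\cO\big((f+f^2)q^{-1/4}\big).
\label{LA}
\end{equation}

{\bf (a)} Here $f\leq\frac{\sqrt3}2-\epsilon$, so $\frac43f^2-1\leq-\frac2{\sqrt3}\epsilon$ and $\frac23\sqrt2f\leq\sqrt{2/3}$. For large $q$, (\ref{c3}) and (\ref{LA}) yield
$$
\tfrac1{10}N\leq A\leq2N,\qquad \cL_\Lambda A\leq-\epsilon N\leq-\tfrac\epsilon2A .
$$
Hence $\e^{t\cL_\Lambda}N\leq20\,\e^{-\epsilon t/2}N$. For finite $F$, letting $\ell\to\infty$ gives $\sum_{x\in F}\omega_t(n_x)\leq20\,\e^{-\epsilon t/2}\omega(N)$. This proves (a).

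\medskip

{\bf (b)} For large $q$ we have $f\geq\frac{\sqrt3}2+\frac\epsilon2$. Thus $\frac43f^2-1\geq c_\epsilon(f+f^2)$, with $c_\epsilon>0$ depending only on $\epsilon$. So there is a $D_0$, independent of $\Omega$, such that for $D\geq D_0$
\begin{equation}
\cL_\Lambda A\geq cN-\tfrac43f^2N_\partial,\qquad c>0 .
\label{pos}
\end{equation}
We now fix $D$, $\Omega$ and the seed. Constants may depend on them, but not on $\ell$. Growth of the mean particle number does not by itself imply survival, so we exponentiate (\ref{pos}). To absorb the boundary term, set
$$
\cK O=\cL_\Lambda O-\tfrac12\{N_\partial,O\}.
$$
This generates a semigroup of completely positive contractions.

\begin{prop}
\label{propexp}
There are $\theta_0,C>0$, independent of $\ell$, such that for $0\leq\theta\leq\theta_0$,
\begin{equation}
\e^{\theta A/2}\,\cK(\e^{-\theta A})\,\e^{\theta A/2}\leq-N_\partial-\theta\,\cL_\Lambda A+C\theta^2N .
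\label{exp}
\end{equation}
\end{prop}

The proof is in Appendix \ref{appB}. By (\ref{pos}), the right side of (\ref{exp}) is non-positive for small $\theta$. Hence $\cK(\e^{-\theta A})\leq0$. Since $A$ annihilates the vacuum, we also have $\Pi_\Lambda\leq\e^{-\theta A}$. Therefore
\begin{equation}
\e^{t\cK}\Pi_\Lambda\leq\e^{t\cK}\e^{-\theta A}\leq\e^{-\theta A},\qquad t\geq0 .
\label{super}
\end{equation}

Let $\eta$ be the occupied set of the seed, take $\ell$ so large that $\eta\subset\Lambda$, and let $\psi_\eta$ be the corresponding vector. The operator $A$ changes $N$ by at most one, and by (\ref{c3}) it has norm at most $C(j+1)$ on the subspace $N\leq j$. Thus $\|A^k\psi_\eta\|\leq C^k(|\eta|+k)!/|\eta|!$. Moreover $\langle\psi_\eta,A\psi_\eta\rangle=|\eta|\geq1$. We can therefore fix $\theta>0$, independent of $\ell$, such that (\ref{super}) holds and
\begin{equation}
\langle\psi_\eta,\e^{-\theta A}\psi_\eta\rangle=1-\theta|\eta|+O(\theta^2)\leq1-\theta/2 .
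\label{init}
\end{equation}

It remains to remove the boundary. Let $\omega_t^\Lambda=\omega\circ\e^{t\cL_\Lambda}$. By Duhamel's formula and the Cauchy-Schwarz inequality,
$$
\big|\omega_t^\Lambda(\Pi_\Lambda)-\omega(\e^{t\cK}\Pi_\Lambda)\big|\leq\int_0^t\sum_{x\in\partial}\omega_{t'}^\Lambda(n_x)^{1/2}\,\dd t' .
$$
By (\ref{first}), $\omega_{t'}^\Lambda(n_x)$ is at most $\gamma_x:=\sum_{k\geq d(x,\eta)}(bt)^k/k!$ for $t'\leq t$, where $d$ is the graph distance. The set $\partial$ has $q^{2\ell}$ vertices, all at distance at least $\ell$ from $o$. So the right side tends to zero as $\ell\to\infty$, for fixed $t$. For $F\subset\Lambda$ we have $\Pi_F\leq\Pi_\Lambda+\sum_{x\in\Lambda\setminus F}n_x$. Using (\ref{super}) and (\ref{init}) and letting $\ell\to\infty$, we obtain
$$
\omega_t(\Pi_F)\leq1-\theta/2+\sum_{x\notin F}\gamma_x .
$$
The $\gamma_x$ are summable over the tree. Hence $p_0(t)\leq1-\theta/2$ for all $t$. The proof of Theorem \ref{thm2} is complete. \qed

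\appendix

\section{Locality of the dynamics}
\label{appA}

The following is a Lieb-Robinson estimate for dissipative dynamics \cite{Po,NVZ}. We include the short proof because we need decay which beats the exponential growth of the volume. Let $T_t^\Lambda=\e^{t\cL_\Lambda}$ be the dynamics on a finite induced subgraph $\Lambda$ of a graph of degree at most $D$.

\begin{prop}
\label{proploc}
Let $O$ be supported in a finite set $F$, and let $\Lambda\subset\Lambda'$ both contain the $R$-neighbourhood of $F$. Then
$$
\|T_t^{\Lambda'}O-T_t^\Lambda O\|\leq|F|\,\|O\|\,\varepsilon_R(t).
$$
Here $\varepsilon_R(t)$ depends only on $D,\Omega,R,t$. It increases with $t$ and decays faster than any exponential in $R$.
\end{prop}

\noindent{\bf Proof.\ } Let $O_t=T_t^\Lambda O$, and let $\kappa_x(t)$ be the largest of the norms $\|[\Sigma,O_t]\|$ with $\Sigma\in\{X_x,Y_x,Z_x\}$. Write $\cL_\Lambda=\cL_x+\cL_x'$, where $\cL_x$ consists of $\cD_x$ and the terms belonging to edges at $x$. Then $\cL_x'$ generates contractions which commute with $[\Sigma,\cdot\,]$. Since $2\cD_xO=a_x^*[O,a_x]+[a_x^*,O]a_x$, we have $\|\cL_xO_t\|\leq c\sum_{d(x,y)\leq1}\kappa_y(t)$, with $c=c(D,\Omega)$. Duhamel's formula gives
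$$
\kappa_x(t)\leq\kappa_x(0)+2c\int_0^t\sum_{d(x,y)\leq1}\kappa_y(t')\,\dd t' .
$$
By iteration, $\kappa_x(t)\leq2\|O\|\sum_{k\geq d(x,F)}(c't)^k/k!$, with $c'=2c(D+1)$. Now
$$
T_t^{\Lambda'}O-O_t=\int_0^tT_{t-t'}^{\Lambda'}(\cL_{\Lambda'}-\cL_\Lambda)O_{t'}\,\dd t' .
$$
Only edges leaving $\Lambda$ contribute, so the integrand is bounded by a constant times $\sum_{d(x,F)\geq R}\kappa_x(t')$. At most $|F|D^j$ vertices have distance $j$ from $F$, and the claim follows. \qed

\medskip

Consequently $T_t=\lim_\Lambda T_t^\Lambda$ exists. It is a strongly continuous semigroup of unital completely positive maps, it commutes with ${\rm Aut}(G)$, and $\frac{\dd}{\dd t}T_tO=T_t\cL O$ for local $O$.

Let $\omega$ be a product state and let $d(x,y)\geq2R+2$. The $R$-balls around $x$ and $y$ are disjoint and not adjacent, so the dynamics on their union factorizes. Hence the covariance in $\omega_t$ of two single-site operators at $x$ and $y$ is $O(\varepsilon_R(t))$. It is therefore summable in $y$, as was used in Proposition \ref{propfl}.

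\section{Proof of Proposition \ref{propexp}}
\label{appB}

Denote the left side of (\ref{exp}) by $\Phi(\theta)$. Then $\Phi(0)=\cK(1)=-N_\partial$ and
$$
\Phi'(0)=-\tfrac12\{A,N_\partial\}-\cK A=-\cL_\Lambda A .
$$
It remains to bound the terms of order $k\geq2$ in the Taylor series of $\Phi$.

Write $O^\pm=\e^{\pm\theta A/2}O\,\e^{\mp\theta A/2}$ and $H_x=\Omega X_x\sum_{y\sim x,\,y\in\Lambda}n_y$. Let $\chi$ be the indicator function of $\partial$. Then $\Phi=\sum_x\Phi_x$, where
$$
\Phi_x(\theta)=\ii(H_x^+-H_x^-)+(a_x^-)^*a_x^--\tfrac12(1+\chi(x))(n_x^++n_x^-).
$$
We have $A=\sum_uA_u$, with
$$
A_u=n_u+\frac{2\ii f}{3\sqrt q}\,n_u(W_u^*-W_u).
$$
The $A_u$ are self-adjoint and uniformly bounded. Each is supported on $\{u\}\cup{\rm ch}(u)$ and vanishes on the subspace $n_u=0$.

Let $O$ be one of $H_x$, $n_x$, $a_x$. The coefficient of $\theta^k$ in $O^\pm$ is
\begin{equation}
\frac{(\pm1)^k}{2^kk!}\sum_{u_1,\ldots,u_k}[A_{u_k},\ldots[A_{u_1},O]\ldots].
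\label{nest}
\end{equation}
A term vanishes unless each $A_{u_j}$ overlaps the support of the preceding operators. This leaves at most $Cj$ choices for $u_j$. So (\ref{nest}) has norm at most $C^{k+1}$, and all operators occurring in it are supported in the ball $B_{x,k}$ of radius $2k+1$ around $x$. Each of these operators annihilates the vectors with no particle in $B_{x,k}$, and hence so does (\ref{nest}). For $O=H_x$ and $O=n_x$, the same is true of the adjoint of (\ref{nest}).

Let $\Phi_{x,k}$ be the coefficient of $\theta^k$ in $\Phi_x$. It is self-adjoint. By the above, it has norm at most $C^{k+1}$, with a larger $C$, and it annihilates the vectors with no particle in $B_{x,k}$. Therefore
$$
\Phi_{x,k}\leq C^{k+1}\sum_{y\in B_{x,k}}n_y,\qquad \sum_x\Phi_{x,k}\leq C^{k+1}D^{2k+2}N .
$$
Multiplying by $\theta^k$ and summing over $k\geq2$ proves (\ref{exp}) for $\theta\leq(2CD^2)^{-1}$. \qed

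\end{document}
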